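# Decomposition of low-rank completely symmetric states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-partite state is completely symmetric if its matrix elements are unchanged by every permutation of their $2d$ indices. We determine how large the rank $r$ of such a state must be, relative to its local rank $N$, for entanglement to occur. Every entangled extreme state satisfies $r\ge dN-2$, and this bound is attained whenever such states exist. We deduce that any completely symmetric state is the sum of an S-separable state and a state of local rank at most $2(r-N)$ for $d=2$, and at most $3(r-N)/(3d-5)$ for $d\ge3$. Both constants are optimal. In particular, for $d\ge3$ the known separability threshold $N+1$ improves to the optimal value $N+3d-6$. We also describe the entangled states of the least possible rank, including the bipartite states of rank $N+2$.

## 1 Introduction

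Deciding whether a quantum state is entangled is a basic task of quantum information theory. A state is separable if it is a mixture of pure product states, and entangled otherwise. The decision problem is NP-hard [1], and positivity of the partial transpose (PPT) [2] is in general only a necessary condition for separability. Exact answers are therefore sought for states of low rank or high symmetry.

Qian and Chu [3] introduced the bipartite completely symmetric (CS) states. They conjectured that a separable CS state is S-separable, that is, a mixture of real states $|z,z\rangle\langle z,z|$, and proved this for rank at most $4$ or $N+1$, where $N$ is the local rank. They asked about higher ranks and more parties. Chen, Chu, Qian and Shen [4] proved the conjecture for any number $d$ of parties. They also showed that CS states of rank at most $5$ or $N+1$ are separable, and studied the ranks $6$ and $N+2$ through product vectors in the range.

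CS states are also the positive semidefinite moment matrices of real algebraic geometry. In that language, Blekherman [5, 6] proved that rank at most $3d-3$ implies S-separability for $d\ge3$; see [7] for other varieties and [8] for related multiqubit states. This threshold is optimal for $N=3$, but it does not grow with $N$.

A bound that does grow with the local ranks was conjectured by Leinaas, Myrheim and Sollid [9]: an extreme bipartite PPT state with local ranks $a,b$ should have rank at least $a+b-2$. Zhang and Zhu [10] recently proved this for real states invariant under partial transposition. Their result gives the bound $2N-2$ for extreme bipartite CS states.

In this paper we prove the following for a $d$-partite CS state of rank $r$ and local rank $N$.

1. If the state is extreme and entangled, then $r\ge dN-2$ (Theorem 9). This is sharp for every $(d,N)$ admitting entanglement (Example 1). The cases $N=3$ and $d=2$ of the inequality are those of [6] and [10].
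2. After an S-separable part is removed, what remains has local rank at most $2(r-N)$ if $d=2$, and at most $3(r-N)/(3d-5)$ if $d\ge3$ (Theorem 11). This extends the rank $N+1$ decomposition of [3] to all ranks.
3. For $d\ge3$, the state is S-separable if $r\le N+3d-6$. At the next rank, and at rank $N+2$ for $d=2$, the entangled states are exactly the direct sums of one minimal entangled state and pure product states (Corollary 12).

We use the decomposition theorem of [10] as an input. It relates the rank of an extreme state to the ranks of its reduced states, but the latter need not be extreme. The main work here is to control them.

Sec. 2 fixes notation and states the results we quote. Sec. 3 establishes properties of extreme CS states, and Sec. 4 proves the rank bound. Sec. 5 treats arbitrary CS states. Examples showing optimality are given in Sec. 6, and Sec. 7 concludes.

## 2 Preliminaries

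Throughout, $d\ge2$ and states are not normalized. The range of $\rho$ is $\mathcal R(\rho)$. "Generic" means outside a proper real algebraic subset.

**Definition 1.** A state $\rho$ on $(\mathbb C^N)^{\otimes d}$ is *completely symmetric* if $\langle i_1,\dots,i_d|\rho|i_{d+1},\dots,i_{2d}\rangle$ is symmetric in all $2d$ indices. It is *S-separable* if it is a sum of states $|z\rangle\langle z|^{\otimes d}$ with $z\in\mathbb R^N$.

A CS state is real, and it is separable if and only if it is S-separable [4]. Below, a pure product state always means $|z\rangle\langle z|^{\otimes d}$ with $z$ real.

**Definition 2.** The *support* of a CS state is the range in $\mathbb R^N$ of its one-party reduced state. Its dimension is the *local rank*. A sum of CS states is *direct* if their supports are linearly independent. A CS state is *irreducible* if it is not a direct sum of two nonzero CS states. It is *extreme* if, whenever it is a sum of CS states, all summands are proportional to it.

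Put

$$
(n_0,e_0)=\begin{cases}(4,\,2),&d=2,\\(3,\,3d-5),&d\ge3,\end{cases}
\qquad\text{so that}\qquad n_0+e_0=dn_0-2 .
$$

Nonnegative binary forms and ternary quartics are sums of squares [11]. By duality, CS states of local rank less than $n_0$ are S-separable; see also [4]. Hence an extreme CS state is either a pure product state or an entangled state of local rank at least $n_0$.

Let $S=\mathbb R[t_0,\dots,t_{N-1}]$, and let $S_k$ be the space of forms of degree $k$. A CS state defines a linear functional $L$ on $S_{2d}$ by

$$
L(t_{i_1}\cdots t_{i_{2d}})=\langle i_1,\dots,i_d|\rho|i_{d+1},\dots,i_{2d}\rangle .
$$

This identifies CS states with the functionals satisfying $L(p^2)\ge0$ for all $p\in S_d$. Pure product states correspond to evaluations at real points. Set

$$
I_k=\{p\in S_k: L(pS_{2d-k})=0\}\quad(k\le 2d),\qquad I_k=S_k\quad(k>2d).
$$

Then $I=\bigoplus I_k$ is an ideal. We write $A=S/I$ and $h_k=\dim A_k$. A product of subspaces means the span of the products of their elements. The following facts will be used repeatedly.

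**(P1)** If $a\in A_k$, $k+m\le 2d$ and $aA_m=0$, then $a=0$. This is immediate from the definition of $I_k$.

**(P2)** Let $\omega=\sum t_i^2$. For $k\le d$, the formula $\langle p,q\rangle=L(pq\,\omega^{d-k})$ defines an inner product on $A_k$. Indeed, $\omega^{d-k}$ is a positive combination of the squares of all monomials $m$ of degree $d-k$. So $\langle p,p\rangle=0$ gives $L((pm)^2)=0$ for each $m$, and then $L(pmS_d)=0$ by the Cauchy–Schwarz inequality.

The $k$-party reduced state has the functional $L(\,\cdot\,\omega^{d-k})$, so its rank is $h_k$. In particular $h_d=\operatorname{rank}\rho$ and $h_1$ is the local rank. It also follows that $I_k(\rho+\sigma)=I_k(\rho)\cap I_k(\sigma)$ for $k\le d$.

**(P3)** If $\rho$ is extreme and a real functional $L'$ on $S_{2d}$ vanishes on $I_dS_d$, then $L'\in\mathbb RL$. This holds because $L\pm\epsilon L'$ are CS states for small $\epsilon$.

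Let $Z$ be a Euclidean space. A bilinear map $C:X\times Y\to Z$ is *flat* if

$$
\langle C(x,y),C(x',y')\rangle=\langle C(x,y'),C(x',y)\rangle
$$

for all arguments. Its *row rank* and *column rank* are the ranks of $x\mapsto C(x,\cdot)$ and $y\mapsto C(\cdot,y)$. Multiplication $A_i\times A_j\to A_{i+j}$ is flat for $i+j\le d$.

**Theorem 1** (Zhang and Zhu [10, Theorem 3.5]). *Let $C:X\times Y\to Z$ be a flat bilinear map of finite-dimensional real spaces whose values span $Z\ne0$. There are nonzero, mutually orthogonal projections $P_1,\dots,P_b$ on $Z$ with sum $1$ such that, for each $g$:*

(a) *$P_gC$ is flat, and the sum of its row and column ranks is at most $\operatorname{rank}P_g+2$;*

(b) *$P_g$ commutes with every self-adjoint $H$ satisfying $\langle HC(x,y),C(x',y')\rangle=\langle HC(x,y'),C(x',y)\rangle$ for all arguments;*

(c) *if a linear map $\alpha:X\to Z$ satisfies $\langle\alpha(x),C(x',y)\rangle=\langle\alpha(x'),C(x,y)\rangle$ for all arguments, then so does $P_g\alpha$.*

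## 3 Properties of extreme completely symmetric states

In this section and the next, $\rho$ is an entangled extreme CS state. We restrict it to its support, so that $A_1=S_1$ and $h_1=N\ge2$.

We begin with a version of Moore's lemma on flat bilinear maps [12].

**Lemma 2.** *Let $i+j\le d$, and let $a\in A_i$ depend smoothly on a point of an open ball. If multiplication by $a$ has constant rank on $A_j$, then its kernel in $A_j$ is constant. Moreover, multiplication by a generic element of $A_i$ is injective on $A_j$.*

*Proof.* The kernels form a smooth vector bundle. Let $w$ be a local section, and let a prime denote any directional derivative. From $aw=0$ we get $aw'=-a'w$, so

$$
\langle aw',aw'\rangle=-\langle a'w,aw'\rangle=-\langle aw,a'w'\rangle=0 .
$$

The bundle is thus closed under differentiation, hence constant.

For the last claim, let $a$ run over a ball in $A_i$ on which the rank is maximal. The common kernel is annihilated by all of $A_i$, so it is zero by (P1). ∎

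The next lemma is due to Blekherman [5, 6].

**Lemma 3.** *The forms in $I_d$ have no common zero in $\mathbb P^{N-1}(\mathbb C)$.*

*Proof.* Suppose $z$ is a common zero. By (P3), the real and imaginary parts of evaluation at $z$ are multiples of $L$. So $L$ is a complex multiple of that evaluation, which forces $h_1=1$. ∎

The following two lemmas relate extremality to projections.

**Lemma 4.** *Let $P$ be an orthogonal projection on $A_d$, and let $1\le j\le d-1$. If $(a,b)\mapsto P(ab)$ is flat on $A_j\times A_{d-j}$, then $P=0$ or $P=1$.*

*Proof.* Consider the $2d$-linear form $\langle P(c_1\cdots c_d),c'_1\cdots c'_d\rangle$ on $S_1$. It is symmetric in the $c$'s and in the $c'$'s. By flatness, it is also invariant under exchanging $c_1,\dots,c_j$ with $c'_1,\dots,c'_j$. Conjugating the transposition of $c_j,c_{j+1}$ by this exchange gives the transposition of $c'_j,c_{j+1}$. So the form is symmetric in all its arguments.

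Therefore $\langle Pp,q\rangle=L'(pq)$ for a functional $L'$ vanishing on $I_dS_d$. By (P3), $P$ is a scalar. ∎

**Lemma 5.** *Let $k<d$, and let $Y_1,\dots,Y_m$ be nonzero subspaces of $A_k$ with $Y_sY_t=0$ for $s\ne t$. Put $Y=\sum Y_s$. Then the spaces $A_{d-k}Y_s$ are nonzero and mutually orthogonal. The orthogonal projection $P$ of $A_d$ onto any one of them satisfies*

$$
\langle P(cu),c'v\rangle=\langle P(c'u),cv\rangle \tag{1}
$$

*for all $c,c'\in A_1$, $u\in A_{d-1}$ and $v\in A_{d-1-k}Y$.*

*Proof.* The spaces are nonzero by (P1), and orthogonal because $Y_sY_t=0$. Let $P$ project onto $A_{d-k}Y_s$, and write $v=\sum v_t$ with $v_t\in A_{d-1-k}Y_t$. Then $P(cv)=cv_s$ for every $c$, so both sides of (1) equal $L(cc'uv_s)$. ∎

We now compare the ranks of the reduced states. The first inequality is a direct application of Theorem 1.

**Lemma 6.** *For $1\le j\le d-1$ we have $h_d\ge h_j+h_{d-j}-2$.*

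*Proof.* Apply Theorem 1(a) to multiplication $A_j\times A_{d-j}\to A_d$. By Lemma 4 the only projection is the identity. By (P1), the row and column ranks are $h_j$ and $h_{d-j}$. ∎

In lower degrees the constant $2$ can be replaced by $1$. This is analogous to the linear Kneser theorem [13]. An operator like $M$ below also appears in [10, Lemma 3.8]. Here the unused parties allow us to place its eigenspaces inside fixed subspaces.

**Lemma 7.** *Let $i,j\ge1$ and $2i+j\le d$. For generic $(x,p)\in A_i\times A_j$,*

$$
\dim(xA_j+pA_i)=h_i+h_j-1 .
$$

*In particular, $h_{i+j}\ge h_i+h_j-1$.*

*Proof.* Put $k=i+j$, $W=xA_j+pA_i$ and

$$
T=\{(a,q)\in A_i\times A_j: ap=xq\}.
$$

Then $\dim W=h_i+h_j-\dim T$ and $(x,p)\in T$. Suppose that generically $\dim T\ge2$.

Choose a ball $O$ of pairs $(x,p)$ on which $\dim T$ is constant and $x$ is injective on $A_j$ and $A_k$. This is possible by Lemma 2, since $k+i\le d$. After shrinking $O$, choose a smooth section $(a,q)$ of $T$ that is nowhere proportional to $(x,p)$. Then $a\notin\mathbb Rx$, because $a=\mu x$ would give $q=\mu p$.

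Differentiating $ap=xq$ in the directions $(0,z)$ and $(c,0)$ gives, respectively,

$$
az=xq'-a'p\in W,\qquad cq=a'p-xq'\in W .
$$

Hence $a(xz+pc)=x(az+qc)\in xW$. So there is an operator $M$ on $W$, depending smoothly on $(x,p)$, such that

$$
aw=x\,Mw\qquad(w\in W).
$$

It is self-adjoint for the inner product $\langle xw_1,xw_2\rangle$, since $\langle aw_1,xw_2\rangle=\langle xw_1,aw_2\rangle$. It is not a scalar $\mu$: otherwise $(a-\mu x)xA_j=0$, so $(a-\mu x)A_j=0$ and $a=\mu x$.

Shrink $O$ so that the number $m\ge2$ of distinct eigenvalues of $M$ is constant. The eigenvalues $\mu_1,\dots,\mu_m$ are then smooth. Shrink it again so that each $a-\mu_sx$ has constant rank on $A_k$. By Lemma 2,

$$
Y_s=\{w\in A_k:(a-\mu_sx)w=0\}
$$

does not depend on the point of $O$.

Each $Y_s$ contains the $\mu_s$-eigenspace of $M$. Thus $Y_s\ne0$, and $\sum Y_s$ contains $xp$ for all $(x,p)\in O$. It follows that $\sum Y_s=A_k$. For $s\ne t$, the element

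$$
(\mu_t-\mu_s)x=(a-\mu_sx)-(a-\mu_tx)
$$

annihilates $Y_sY_t$. As $x$ ranges over an open set, $A_iY_sY_t=0$. Since $2k+i\le2d$, (P1) gives $Y_sY_t=0$.

Lemma 5 now yields a projection $P\ne0,1$ satisfying (1) for all $u,v\in A_{d-1}$. This contradicts Lemma 4. ∎

## 4 Rank of extreme completely symmetric states

Lemma 7 shows that each additional party, except the last, raises the rank by at least $N-1$. To reach $dN-2$ we must exclude growth that is this slow. We do so by producing a common zero of $I_d$.

**Lemma 8.** *Let $x,y\in S_1$, $B=A/xA$ and $2\le j\le d$. Suppose that $y:B_{j-1}\to B_j$ is bijective and $B_j\ne0$. For $c\in S_1$ define the operator $E_c$ on $B_{j-1}$ by $yE_cw=cw$. Let $D$ be the sum of the images of all commutators $[E_c,E_{c'}]$.*

(a) *If $B_{j-1}=yB_{j-2}$, then $D=0$.*

(b) *If $\dim D\le1$, the forms in $I_j$ have a common complex projective zero on the hyperplane $x=0$.*

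(c) $\dim(S_{j+1}/S_1I_j)\le h_j+\dim B_j-\dim D$.

*Proof.* (a) For $u\in B_{j-2}$ we have $yE_cE_{c'}(yu)=cc'u$, which is symmetric in $c,c'$.

(b) After complexification, the operators $E_c$ have a common invariant hyperplane; see Appendix A. So there is a functional $\phi\ne0$ with $\phi(E_cw)=z(c)\phi(w)$. Here $z$ is linear in $c$, with $z(y)=1$ and $z(x)=0$. We regard $z$ as a nonzero point of $\mathbb C^N$.

The nonzero functional $\psi=\phi\circ y^{-1}$ on $B_j$ satisfies $\psi(cw)=z(c)\psi(yw)$. Applying this to each factor gives

$$
\psi(c_1\cdots c_j)=z(c_1)\cdots z(c_j)\,\psi(y^j).
$$

As a functional on $S_j$, therefore, $\psi$ is a nonzero multiple of evaluation at $z$, and it vanishes on $I_j$.

(c) Let $R$ be the quotient of $S$ by the ideal generated by $I_1,\dots,I_j$. Then $R_{j+1}=S_{j+1}/S_1I_j$, and $\tilde B=R/xR$ agrees with $B$ up to degree $j$. Hence

$$
\tilde B_{j+1}=S_1yB_{j-1}=yB_j=y^2B_{j-1}.
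$$

In $\tilde B$ we have $y^2E_cE_{c'}w=cc'w$, so $y^2D=0$. Thus $\dim\tilde B_{j+1}\le\dim B_j-\dim D$. Finally, $\dim R_{j+1}\le h_j+\dim\tilde B_{j+1}$. ∎

**Theorem 9.** *An entangled extreme $d$-partite CS state of local rank $N$ has rank at least $dN-2$. If equality holds, its $k$-party reduced state has rank $kN$ for every $1\le k<d$.*

*Proof.* Put $\varepsilon_k=h_k-kN$, so that $\varepsilon_1=0$. Lemmas 6 and 7 give

$$
\varepsilon_d\ge\varepsilon_j+\varepsilon_{d-j}-2\qquad(1\le j<d), \tag{2}
$$

$$
\varepsilon_{i+j}\ge\varepsilon_i+\varepsilon_j-1\qquad(i,j\ge1,\ 2i+j\le d). \tag{3}
$$

If $\varepsilon_k=0$ for all $1\le k<d$, then (2) gives $\varepsilon_d\ge-2$. Otherwise let $k$ be the least index with $\varepsilon_k\ne0$, so that $2\le k\le d-1$. It suffices to show that in this case $\varepsilon_d\ge-1$.

Suppose first that $\varepsilon_k>0$. We claim that $\varepsilon_m\ge0$ for $1\le m\le d-k$. This is clear for $m\le k$. For $k<m\le d-k$, it follows by induction from (3) with $(i,j)=(k,m-k)$. Then (2) gives

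$$
\varepsilon_d\ge\varepsilon_k+\varepsilon_{d-k}-2\ge-1 .
$$

It remains to show that $\varepsilon_k<0$ is impossible. Assume it holds. Lemma 7 with $(i,j)=(1,k-1)$ gives $\varepsilon_k=-1$ and

$$
A_k=xA_{k-1}+pA_1\quad\text{for generic }(x,p)\in A_1\times A_{k-1}. \tag{4}
$$

*Step 1. For generic linear forms $x,y$,*

$$
A_k=xA_{k-1}+yA_{k-1}. \tag{5}
$$

For $k=2$ this is (4), so let $k\ge3$. By (4), the complex projective zero set $V$ of $I_k$ does not meet $\{x=p=0\}$. Hence $\dim V\le1$, and generic $x,y$ have no common zero on $V$.

Since $h_2=2N$, Lemma 7 shows that $xA_1+yA_1$ is the kernel of a single nonzero functional $\psi$ on $A_2$. Suppose a functional $\phi\ne0$ on $A_k$ vanishes on the right side of (5). For each $q\in A_{k-2}$, the functional $\phi(q\,\cdot)$ is a multiple of $\psi$. Thus

$$
\phi(c_1\cdots c_k)=\psi(c_1c_2)\,\chi(c_3\cdots c_k)
$$

for some functional $\chi\neq0$. Fix $c_4,\dots,c_k$ such that $z(c)=\chi(cc_4\cdots c_k)$ is not identically zero. The expression $\psi(c_1c_2)z(c_3)$ is symmetric in $c_1,c_2,c_3$, so $z(c_1)=0$ implies $\psi(c_1c_2)=0$.

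Hence $\phi$ vanishes on every product having a factor in $\ker z$, and so it is a nonzero multiple of evaluation at $z$. Then $z$ is a point of $V$ with $x=y=0$. This contradiction proves (5).

*Step 2. The growth of $h_m$ for $m\ge k$.*

Fix generic $x,y$ and put $B=A/xA$. By Lemma 2,

$$
g_m:=\dim B_m=h_m-h_{m-1}\qquad(1\le m\le d).
$$

We have $g_1=g_k=N-1$. By (5), $B_m=yB_{m-1}$ for all $m\ge k$, so $g_m\le N-1$ for $k\le m\le d$. Together with (3) and (2), this gives

$$
g_m=N-1\quad(k\le m\le d-1),\qquad g_d\in\{N-2,\,N-1\}.
$$

If $g_d=N-1$, then Lemma 8(a),(b) with $j=d$ gives a common zero of $I_d$, contradicting Lemma 3. So $g_d=N-2$.

If $k=d-1\ge3$, it follows that $\varepsilon_d=-3$. But then $\varepsilon_2=\varepsilon_{d-2}=0$, which contradicts (2). Therefore $k\le d-2$ or $(k,d)=(2,3)$. In both cases $g_{d-2}=g_{d-1}=N-1$, and $y:B_{d-2}\to B_{d-1}$ is bijective.

*Step 3. A common zero of $I_d$.*

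Lemma 8(c) with $j=d-1$ gives

$$
h_d\le\dim(S_d/S_1I_{d-1})\le h_{d-1}+N-1-\dim D=h_d+1-\dim D .
$$

Consequently $\dim D\le1$, and $I_d=S_1I_{d-1}+\mathbb RF$ for a single form $F$, possibly zero. By Lemma 8(b), the complex zero set of $I_{d-1}$ meets the generic hyperplane $x=0$. It is therefore infinite and contains a projective curve. The form $F$ has a zero on this curve, and that point is a common zero of $I_d$. This contradicts Lemma 3. ∎

## 5 Decomposition of low-rank states

To pass to arbitrary CS states, we need to know how much an extreme summand raises the rank when its support overlaps those of the other summands.

**Lemma 10.** *Let $A$ be the algebra of an entangled extreme CS state of local rank $N$, and let $X\subseteq A_1$ have dimension $s$.*

(a) *If $s\ge N-1$, then $XA_{d-1}=A_d$.*

(b) *If $s\le N-2$, then $\dim XA_{d-1}\ge ds$.*

*Proof.* (a) The case $s=N$ is clear. If $s=N-1$, then $XS_{d-1}$ is the hyperplane of forms vanishing at one point. By Lemma 3 it does not contain $I_d$.

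(b) We may assume $s\ge1$. Put $J_k=XA_{k-1}$, so that $\dim J_1=s$. It suffices to prove

$$
\dim J_k\ge\dim J_{k-1}+s\qquad(2\le k\le d). \tag{6}
$$

Apply Theorem 1 to the multiplication $C:A_1\times J_{k-1}\to J_k$, and put

$$
W_g=\operatorname{im}P_g,\qquad K_g=\{c\in A_1:P_g(cJ_{k-1})=0\}.
$$

Fix $g$, and let $P$ be the orthogonal projection of $A_d$ onto the nonzero subspace $A_{d-k}W_g$ of $J_d$. We first claim that

$$
P(K_gJ_{d-1})=0,\quad\text{and (1) holds for all }u\in A_{d-1},\ v\in J_{d-1}. \tag{7}
$$

For $k=d$, the first assertion is the definition of $K_g$. The second is Theorem 1(c) for the map sending $c$ to the orthogonal projection of $cu$ onto $J_d$.

For $k<d$, each $q\in A_{2d-2k}$ defines an operator $H$ on $J_k$ by $\langle Hw,w'\rangle=L(qww')$. Theorem 1(b) applies to $H$ and gives $L(qW_fW_{f'})=0$ for $f\ne f'$. Thus $W_fW_{f'}=0$, and Lemma 5 gives the second assertion. Moreover $P(aw)=aP_gw$ for $a\in A_{d-k}$ and $w\in J_k$, which gives the first. This proves (7).

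Now let $c\in K_g$ and $u\in A_{d-1}$. By (7),

$$
\langle P(cu),c'v\rangle=\langle c'u,P(cv)\rangle=0\qquad(c'\in A_1,\ v\in J_{d-1}).
$$

The products $c'v$ span $J_d$, so $P(K_gA_{d-1})=0$.

Next we show that $X+K_g$ has codimension at least $2$ in $A_1$. For fixed $c,c'$, the difference of the two sides of (1) is an alternating form in $(u,v)$. We have shown that it vanishes for $v\in J_{d-1}$ and for $v\in K_gA_{d-2}$. So it descends to

$$
A_{d-1}/(X+K_g)A_{d-2}.
$$

If the codimension of $X+K_g$ were at most $1$, this quotient would have dimension at most $1$, and the form would vanish. Lemma 4 would give $P=1$, hence $K_g=0$ by (P1), and hence $s\ge N-1$. This is excluded.

The row rank of $P_gC$ therefore satisfies

$$
N-\dim K_g\ge s_g+2,\qquad s_g:=\dim X/(X\cap K_g).
$$

If $b_g$ denotes the column rank, Theorem 1(a) gives $\dim W_g\ge b_g+s_g$.

By (P1), $C$ has column rank $\dim J_{k-1}$, so $\sum b_g\ge\dim J_{k-1}$. If $c\in X$ lies in every $K_g$, then $c^2A_{k-2}=0$, and $c=0$ by (P2). So $\sum s_g\ge s$. Summing over $g$ proves (6). ∎

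Call an entangled extreme CS state *minimal* if it has local rank $n_0$ and rank $dn_0-2$.

**Theorem 11.** *Let $\rho$ be a $d$-partite CS state of rank $r$ and local rank $N$. Write $\rho$ in any way as a sum of extreme CS states. Let $\sigma$ be the sum of the entangled terms, so that $\rho-\sigma$ is S-separable or zero. Then the local rank $n$ of $\sigma$ satisfies*

$$
n\le\frac{n_0}{e_0}(r-N)=
\begin{cases}2(r-N),&d=2,\\[1mm] \dfrac{3(r-N)}{3d-5},&d\ge3.\end{cases} \tag{8}
$$

*If equality holds, $\rho$ is a direct sum of $n/n_0$ minimal states and $N-n$ pure product states.*

*Proof.* Add the terms one at a time, starting with the entangled ones. Suppose a term $\tau$ of local rank $n'$ is added to the partial sum $\rho'$, and let $A$ be the algebra of $\tau$.

We have $I_k(\rho'+\tau)=I_k(\rho')\cap I_k(\tau)$. Hence the local rank increases by $s=\dim X$, where $X$ is the image of $I_1(\rho')$ in $A_1$. Likewise, the rank increases by the dimension $\Delta$ of the image of $I_d(\rho')$ in $A_d$. Since $I(\rho')$ is an ideal,

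$$
\Delta\ge\dim XA_{d-1}.
$$

Put $\kappa=d-2/n_0=1+e_0/n_0$. If $\tau$ is a pure product state, then $\Delta\ge s$. If $\tau$ is entangled, Lemma 10 and Theorem 9 give

$$
\begin{aligned}
\Delta&\ge ds\ge\kappa s &&\text{if } s\le n'-2,\\
\Delta&\ge\operatorname{rank}\tau\ge dn'-2\ge\kappa n'\ge\kappa s &&\text{if } s\ge n'-1,
\end{aligned}
$$

where we used $n'\ge n_0$. Summing, we get $r\ge\kappa n+(N-n)$, which is (8).

Suppose equality holds. Then all of these estimates are equalities. Each term with $s=0$ has $\Delta=0$. Each term with $s>0$ is minimal or pure, and has $s=n'$ and $\Delta=\operatorname{rank}\tau$. Call the latter terms $\tau_1,\dots,\tau_m$. Their supports $U_i$ form a direct sum decomposition of the support of $\rho$, and their ranks add up to $r$. Hence

$$
\mathcal R(\rho)=\bigoplus_i\mathcal R(\tau_i).
$$

Use a real basis adapted to $\bigoplus U_i$. An entry of $\rho$ then vanishes unless its first $d$ indices lie in one block. By complete symmetry, it vanishes unless all $2d$ indices do. So $\rho$ is a direct sum of CS states with ranges $\mathcal R(\tau_i)$. By (P3), these are multiples of the $\tau_i$. ∎

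We summarize the consequences for separability.

**Corollary 12.** *Let $\rho$ be a $d$-partite CS state of rank $r$ and local rank $N$.*

1. *If $r<N+e_0$, then $\rho$ is a sum of $r$ pure product states. For $d\ge3$, this covers every rank $r\le N+3d-6$.*
2. *If $r=N+e_0$, then either $\rho$ is a sum of $r$ pure product states, or it is a direct sum of one minimal state and $N-n_0$ pure product states. In the second case it is entangled.*

*In particular, every irreducible bipartite CS state of rank $N+2$ with $N\ge5$ is S-separable.*

*Proof.* Take an extreme summand of $\rho$ and subtract the largest multiple of it that preserves positivity. This lowers the rank. Repeating, we write $\rho$ as a sum of at most $r$ extreme states. Apply Theorem 11 to this sum.

If $n=0$, all terms are pure product states, and there are exactly $r$ of them. Otherwise $n\ge n_0$, and (8) gives $r\ge N+e_0$. If moreover $r=N+e_0$, then $n=n_0$ and equality holds in (8), so $\rho$ is a direct sum as stated.

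Such a direct sum is entangled. Indeed, projecting each party onto the support of the minimal summand, along the other supports, recovers that summand. ∎

Part 1 can be restated for polynomials. Let $d\ge3$, and consider a real form of degree $2d$ in $N$ essential variables. If its middle catalecticant is positive semidefinite of rank $r\le N+3d-6$, then it is a sum of $r$ powers $\ell^{2d}$ of real linear forms. For $N=3$ this is the threshold of [6].

## 6 Examples

The first example applies the Cayley–Bacharach construction of [5, 7] to points on a cycle of lines.

**Example 1.** *For every $d\ge2$ and $N\ge n_0$ there is an entangled extreme CS state of local rank $N$ and rank $dN-2$.*

*Proof.* Take indices modulo $N$, and let $\ell_i$ be the projective line through $|i\rangle$ and $|i+1\rangle$. Let $J$ be the ideal of $\bigcup\ell_i$. For $N\ge4$ it is generated by the $t_it_j$ with $i,j$ distinct and nonadjacent. For $N=3$ it is generated by $t_0t_1t_2$. Since $N\ge n_0$, it is generated in degree at most $d$.

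Put $R=S/J$. For $k\ge1$, the space $R_k$ consists of the tuples of binary forms of degree $k$, one for each line, that agree at the vectors $|i\rangle$. Thus $\dim R_k=kN$.

Choose distinct positive numbers $\lambda_1,\dots,\lambda_d$ with product $1$. The forms $\prod_j(t_i+\lambda_jt_{i+1})$ on $\ell_i$ define an element $F\in R_d$ with value $1$ at each $|i\rangle$. Its zeros are represented by the $m=dN$ vectors

$$
\Gamma=\{\lambda_j|i\rangle-|i+1\rangle\}.
$$

Dividing by $F$ on each line shows that evaluation $R_k\to\mathbb R^\Gamma$ has kernel $FR_{k-d}$ for $k\ge d$. So evaluation is onto for $k=2d$. For $k=d$ its image is a hyperplane

$$
\sum_{\gamma\in\Gamma}u_\gamma\,p(\gamma)=0 .
$$

Every $u_\gamma$ is nonzero. To see this, let $p\in R_d$ vanish on $\Gamma\setminus\{\gamma\}$, where $\gamma\in\ell_i$. On the chain formed by the other lines, $p=\mu F$ for a single constant $\mu$. Then $p-\mu F$ has $d+1$ zeros on $\ell_i$, so $p(\gamma)=0$.

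Fix $\gamma_0\in\Gamma$ and define

$$
L(f)=\sum_{\gamma\ne\gamma_0}u_\gamma^2f(\gamma)-\frac{u_{\gamma_0}^2}{m-1}f(\gamma_0).
$$

The $m-1$ numbers $s_\gamma=u_\gamma p(\gamma)$ with $\gamma\ne\gamma_0$ are free coordinates on the hyperplane, and

$$
L(p^2)=\sum s_\gamma^2-\frac1{m-1}\Big(\sum s_\gamma\Big)^2\ge0 .
$$

Equality holds exactly when all $s_\gamma$ are equal. So $L$ is a CS state of rank $m-2$. Its space $I_d$ consists of the forms whose restriction to $\Gamma$ is a multiple of one nowhere vanishing function $p_0$.

Suppose $c\in I_1$ is nonzero. Since $\Gamma$ spans $\mathbb R^N$, we have $c(\gamma)\ne0$ for some $\gamma$. Choose $q\in S_{d-1}$ that is nonzero at $\gamma$ and zero at another point of $\Gamma$. Then $cq\in I_d$, but its restriction is not a multiple of $p_0$. So $I_1=0$, and the local rank is $N$.

Finally, let $L'$ be a CS summand of $L$. It vanishes on $I_dS_d$, hence on $J_{2d}$ and on the multiples of $F$. Thus $L'(f)=\sum a_\gamma f(\gamma)$. The condition $\sum a_\gamma p_0(\gamma)p(\gamma)=0$ for all $p\in S_d$ makes $(a_\gamma p_0(\gamma))_\gamma$ proportional to $(u_\gamma)_\gamma$. This determines $L'$ up to a scalar, so $L$ is extreme. It is entangled because its rank exceeds one. ∎

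**Example 2.** *The constants in Theorem 11 and the threshold in Corollary 12 are optimal.*

*Proof.* Minimal states exist by Example 1. For $N\ge bn_0$, let $\rho$ be a direct sum of $b$ minimal states and $N-bn_0$ pure product states. Its rank is $r=N+be_0$.

If $|z\rangle^{\otimes d}\in\mathcal R(\rho)$, then $z$ lies in the support of a single summand, and $|z\rangle^{\otimes d}$ lies in the range of that summand. By Lemma 3 the summand is not one of the minimal states. So any state obtained by subtracting an S-separable state from $\rho$ retains all $b$ minimal summands. Its local rank is at least $bn_0=n_0(r-N)/e_0$.

Taking $b=1$ gives an entangled state of rank $N+e_0$ for every $N\ge n_0$. ∎

## 7 Conclusion

For $N\ge n_0$, the least rank of an entangled extreme $d$-partite CS state of local rank $N$ is $dN-2$. Without extremality, the least rank is $N+2$ for two parties and $N+3d-5$ for more parties, and the states attaining it are the direct sums in Corollary 12. At every rank, the entangled part of a CS state is supported on a subspace whose dimension is bounded in terms of $d$ and $r-N$ alone.

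Two questions remain. By Theorem 9, the proper reduced states of an extreme state of rank $dN-2$ have the ranks given by the Hilbert function of an elliptic normal curve of degree $N$. We do not know whether, for $d\ge3$, every such state arises from a curve of arithmetic genus one as in Example 1. It would also be interesting to extend the bounds to complex bosonic PPT states, where our arguments do not apply because they use invariance under partial transposition.

## Appendix A. The invariant hyperplane in Lemma 8

We use the standard argument for Laffey's theorem on commutators of rank one [14].

**Lemma 13.** *Let $\mathcal E$ be a family of operators on a nonzero finite-dimensional complex space. Suppose all commutators of its members have image in one subspace $D$ with $\dim D\le1$. Then $\mathcal E$ has a common invariant hyperplane.*

*Proof.* The claim is clear if all members are scalars. The hypothesis passes to quotients by invariant subspaces. By induction on the dimension, it therefore suffices to find a nonzero proper invariant subspace.

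Take a nonscalar $E\in\mathcal E$ and an eigenvalue $\mu$. Both $\ker(E-\mu)$ and $\operatorname{im}(E-\mu)$ are nonzero and proper. If the kernel is not invariant, there are $E'\in\mathcal E$ and $w\in\ker(E-\mu)$ with

$$
0\ne(E-\mu)E'w=[E,E']w .
$$

Then $D\subseteq\operatorname{im}(E-\mu)$. For every $E''\in\mathcal E$ we have $E''(E-\mu)=(E-\mu)E''-[E,E'']$, so $\operatorname{im}(E-\mu)$ is invariant. ∎
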